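\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\les}{\lesssim}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Time decay for the wave equation in dimension two]{A short proof of time decay for the wave equation with potential in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Green's $|t|^{-\frac12}$ dispersive estimate for $u_{tt}-\Delta u+Vu=0$ in the plane, when zero is a regular point of the spectrum of $H=-\Delta+V$. The kernel of the free resolvent is H\"older continuous of order $\frac12$ in the spectral parameter, uniformly in space. One resolvent identity transfers this property to $H$, and a shift by half a period turns it into time decay. The same identity gives the weighted estimate and the estimate in the presence of an s-wave resonance.
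\end{abstract}

\maketitle

\section{Introduction}

Let $V\not\equiv0$ be a real potential on $\R^2$ with $|V(x)|\les\la x\ra^{-\beta}$, where $\la x\ra=(1+|x|^2)^{\frac12}$, and let $H=-\Delta+V$. The Cauchy problem
\[
u_{tt}-\Delta u+Vu=0,\qquad u(0)=f,\quad u_t(0)=g,
\]
is solved by
\[
u(t)=\cos(t\sqrt H)f+\frac{\sin(t\sqrt H)}{\sqrt H}g.
\]
Without a potential, $u$ decays uniformly like $|t|^{-\frac12}$ once $f$ and $g$ have slightly more than $\frac32$ and $\frac12$ derivatives in $L^1$. With a potential, the bound states must first be removed by the projection $P_{ac}$ onto the absolutely continuous subspace. We fix an arbitrary $\eps>0$ and set
\[
C(t)=\cos(t\sqrt H)\la H\ra^{-\frac34-\eps}P_{ac},\qquad
S(t)=\frac{\sin(t\sqrt H)}{\sqrt H}\la H\ra^{-\frac14-\eps}P_{ac}.
\]
Our aim is a short proof of the following estimate. For $\beta>3$ it is the main theorem of Green, \cite[Theorem~1.1]{Gr}. Regularity of zero has the same meaning as there, see Definition~\ref{def:reg}.

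\begin{theorem}\label{thm:main}
Let $\beta>2$, and let zero be a regular point of the spectrum of $H$. Then for all $t\ne0$,
\[
\|C(t)\|_{L^1\to L^\infty}+\|S(t)\|_{L^1\to L^\infty}\les|t|^{-\frac12}.
\]
\end{theorem}

Estimates of this kind go back to Beals and Strauss \cite{BS} in dimensions $n\ge3$. In the plane, high frequencies were treated by Moulin \cite{Mo}. Green's proof expands the resolvent in a Born series at high energy, and in the manner of Jensen and Nenciu \cite{JN} and Schlag \cite{Sc} at low energy. Each term is then split into oscillatory integrals, which are estimated case by case according to the position of the light cone. Beceanu \cite{Be} gave a second proof, using a Wiener-type theorem in algebras of integral kernels. His result allows rougher potentials and already covers $\beta>2$, so what is new in Theorem~\ref{thm:main} is only the proof. The theorem does not follow by intertwining with the free evolution: Cheng, Miao and Yao \cite{CMY} showed that in the regular case the wave operators are unbounded on $L^1$ and $L^\infty$.

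Our proof has three steps.
\begin{enumerate}
\item When $\lambda$ is replaced by $\lambda+h$, the kernel of the free resolvent at energy $\lambda^2$ changes by $O((h/\lambda)^{\frac12})$, uniformly in space.
\item An increment of the perturbed resolvent $R_V$ is the same increment of the free resolvent $R_0$, with a factor $I-VR_V$ on one side and its transpose on the other. A crude $L^1$ bound for this factor therefore transfers (1) to $R_V$.
\item Shifting $\lambda$ by $h=\pi/|t|$ in the Stone formula gives the decay $h^{\frac12}$.
\end{enumerate}
There is no Born series, no expansion of the perturbed resolvent and no integration by parts, and $t$ is never compared with a spatial distance.

The argument closest to ours is that of Erdo\u{g}an, Goldberg and Green \cite{EGG} for the massless Dirac equation. They obtain $|t|^{-\frac12}$ decay at low energy from uniform $\frac12$-H\"older bounds and the same shift, which also appears in \cite{EG2,Gr}. They carry the H\"older bounds through the symmetric resolvent identity factor by factor, and treat high energy by a separate argument. The identity in (2) is the finite difference form of a familiar formula for $\partial_\lambda R_V$, see Jensen and Kato \cite{JK}, and Beceanu and Goldberg \cite{BG} for its use on $L^1(\R^3)$. Our observation is that (1) is scale invariant, so that (2) applies at all energies at once and only size bounds are required of $H$.

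The method also recovers the other two theorems of \cite{Gr}. Write $L^{p,s}=\{f:\la x\ra^sf\in L^p\}$. The decay rate in the next result was found by Kopylova \cite{Ko} in weighted energy norms.

\begin{theorem}\label{thm:wtd}
Let $\beta>3$ and $s>\frac12$, and let zero be regular. Then for $t>2$,
\[
\|C(t)\|_{L^{1,s}\to L^{\infty,-s}}+\|S(t)\|_{L^{1,s}\to L^{\infty,-s}}\les t^{-1}(\log t)^{-2}.
\]
\end{theorem}

\begin{theorem}\label{thm:nonreg}
Let $\beta>2$. If there is a resonance of the first kind at zero (an s-wave resonance only), the conclusion of Theorem~\ref{thm:main} holds. With no assumption at zero, it holds after subtracting from $C(t)$ and $S(t)$ operators whose $L^1\to L^\infty$ norms are $O(1)$ and $O(|t|)$ respectively.
\end{theorem}

In \cite{Gr} the two parts of Theorem~\ref{thm:nonreg} require $\beta>4$ and $\beta>6$. The operators subtracted there come from the singular terms of a resolvent expansion, whereas we simply subtract the whole low energy evolution.

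Apart from the asymptotics of Bessel functions, we quote only the standard spectral theory of short range potentials, which also underlies \cite{Gr}. Let $R_V(z)=(H-z)^{-1}$, $R_0(z)=(-\Delta-z)^{-1}$ and $\sigma=\beta/2>1$. By Kato's theorem \cite{Ka}, $H$ has no positive eigenvalues. By Agmon's limiting absorption principle \cite[Section~4]{Ag}, the limits
\[
R_V^\pm(\lambda^2)=\lim_{\tau\downarrow0}R_V(\lambda^2\pm i\tau),\qquad
R_0^\pm(\lambda^2)=\lim_{\tau\downarrow0}R_0(\lambda^2\pm i\tau)
\]
exist in the operator norm from $L^{2,\sigma}$ to $L^{2,-\sigma}$, locally uniformly in $\lambda>0$. In particular they are continuous in $\lambda$, and $P_{ac}$ is the spectral projection onto $(0,\infty)$.

We use the bilinear pairing $(f,g)=\int fg$, for which the resolvents are symmetric. By linearity, density and duality it suffices to estimate $(C(t)f,g)$ and $(S(t)f,g)$ for \emph{real} $f,g\in C_c^\infty(\R^2)$, and $f,g$ denote such functions from now on. Put
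\[
F(\lambda)=(R_V^+(\lambda^2)f,g),\qquad\rho(\lambda)=\im F(\lambda).
\]
The spectral measure of the pair $f,g$ has finite total variation, so $\lambda\rho(\lambda)\in L^1(0,\infty)$. The Stone formula reads
\begin{equation}\label{stone}
\begin{aligned}
(C(t)f,g)&=\frac2\pi\int_0^\infty\cos(t\lambda)\,\lambda\la\lambda^2\ra^{-\frac34-\eps}\rho(\lambda)\,d\lambda,\\
(S(t)f,g)&=\frac2\pi\int_0^\infty\sin(t\lambda)\,\la\lambda^2\ra^{-\frac14-\eps}\rho(\lambda)\,d\lambda.
\end{aligned}
\end{equation}
For $h>0$ we write $D_ha(\lambda)=a(\lambda+h)-a(\lambda)$. Implicit constants never depend on $f,g,\lambda,h$ or $t$.

Sections~\ref{sec:free}, \ref{sec:pert} and \ref{sec:disp} carry out the three steps and contain the entire proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:wtd} is proved in Section~\ref{sec:wtd}, and Theorem~\ref{thm:nonreg} in Section~\ref{sec:nonreg}.

\section{The Free Resolvent}\label{sec:free}

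The kernel of $R_0^+(\lambda^2)$ is $\Phi(\lambda|x-y|)$, where $\Phi=\frac i4H_0^{(1)}=\frac i4J_0-\frac14Y_0$. The kernel of $R_0^-(\lambda^2)$ is its complex conjugate. With $\gamma$ Euler's constant, write
\[
\Phi(r)=\ell(r)+E(r),\qquad\ell(r)=\frac i4-\frac1{2\pi}\big(\log(r/2)+\gamma\big).
\]
By \cite[Sections~9.1, 9.2]{AS} we have $|J_0|\le1$ and, for $j=0,1,2$,
\begin{equation}\label{bessel}
E^{(j)}(r)=O(r^{2-j}|\log r|)\ \text{ as }r\to0,\qquad
\Phi^{(j)}(r)=O(r^{-\frac12})\ \text{ as }r\to\infty.
\end{equation}
Hence, for each fixed $\delta\in(0,\frac12]$ and all $r>0$,
\begin{equation}\label{phi}
|\Phi(r)|\les r^{-\delta},\qquad|\Phi'(r)|\les r^{-1}+r^{-\frac12},\qquad|E(r)|\les r^\delta.
\end{equation}
Let $G_0$ and $E_\lambda$ be the operators with kernels $-\frac1{2\pi}\log|x-y|$ and $E(\lambda|x-y|)$. Then
\begin{equation}\label{R0}
R_0^+(\lambda^2)(x,y)=\ell(\lambda)+G_0(x,y)+E_\lambda(x,y).
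\end{equation}

\begin{lemma}\label{lem:holder}
For all $\lambda,h,r>0$ we have $|\Phi((\lambda+h)r)-\Phi(\lambda r)|\les(h/\lambda)^{\frac12}$.
\end{lemma}

\begin{proof}
If $hr\ge1$, each of the two terms is $O((\lambda r)^{-\frac12})$, and $(\lambda r)^{-\frac12}\le(h/\lambda)^{\frac12}$. If $hr<1$, integrating the bound for $\Phi'$ shows that the difference is at most a constant times
\[
\log(1+h/\lambda)+hr(\lambda r)^{-\frac12}\le2(h/\lambda)^{\frac12}.\qedhere
\]
\end{proof}

Let $v=|V|^{\frac12}$, and note that $v\in L^2$ because $\beta>2$.

\begin{lemma}\label{lem:size}
For each $\delta\in(0,\frac12]$ we have $\|vR_0^+(\lambda^2)\|_{L^1\to L^2}\les\lambda^{-\delta}$.
\end{lemma}

\begin{proof}
By Minkowski's inequality and \eqref{phi}, the square of the norm is at most a constant times $\lambda^{-2\delta}\sup_y\int|V(x)||x-y|^{-2\delta}\,dx$. The supremum is finite since $V\in L^1\cap L^\infty$.
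\end{proof}

\section{The Perturbed Resolvent}\label{sec:pert}

Define
\[
f_\lambda=f-VR_V^+(\lambda^2)f,\qquad w(\lambda)=1+\lambda^{-\frac1{10}},
\]
and define $g_\lambda$ in the same way. Note that $f_\lambda\in L^{2,\sigma}\subset L^1$ and that $w$ is decreasing. The following bound is the only place where the proof of Theorem~\ref{thm:main} uses the assumption at zero energy.

\begin{prop}\label{prop:L1}
If $\beta>2$ and zero is regular, then $\|f_\lambda\|_1\les w(\lambda)\|f\|_1$ for all $\lambda>0$.
\end{prop}

Let $U=1$ where $V\ge0$ and $U=-1$ elsewhere, so that $V=vUv$. Multiplication by $v$ maps $L^2$ to $L^{2,\sigma}$ and $L^{2,-\sigma}$ to $L^2$. Thus
\[
M(\lambda)=U+vR_0^+(\lambda^2)v
\]
is bounded on $L^2$. The identities $R_0^+-R_V^+=R_0^+VR_V^+=R_V^+VR_0^+$ show, on multiplying out, that $M(\lambda)$ is invertible for every $\lambda>0$, with
\begin{equation}\label{Minv}
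M(\lambda)^{-1}=U-UvR_V^+(\lambda^2)vU.
\end{equation}
They also give $M(\lambda)UvR_V^+=vR_0^+$, so that
\begin{equation}\label{flambda}
f_\lambda=f-vM(\lambda)^{-1}vR_0^+(\lambda^2)f.
\end{equation}
It remains to bound $M(\lambda)^{-1}$ on $L^2$.

\subsection{High energy}

\begin{lemma}\label{lem:high}
If $\beta>2$, then $\sup_{\lambda\ge\lambda_1}\|M(\lambda)^{-1}\|<\infty$ for every $\lambda_1>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:size}, $\|M(\lambda)-U\|\les\lambda^{-\frac12}\|v\|_2$, so $M(\lambda)^{-1}\to U$ as $\lambda\to\infty$. By \eqref{Minv}, $M(\lambda)^{-1}$ is continuous on $(0,\infty)$.
\end{proof}

\subsection{Low energy}

Let $P=\|V\|_1^{-1}(\,\cdot\,,v)v$ be the orthogonal projection onto $v$, let $Q=I-P$, and let $T=U+vG_0v$. The operator $vG_0v$ is Hilbert--Schmidt, because $V$ is bounded and $\beta>2$. We use the definition of \cite{JN,Sc,Gr}.

\begin{defin}\label{def:reg}
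Zero is a regular point of the spectrum of $H$ if $QTQ$ is invertible on $QL^2$.
\end{defin}

Fix $0<\eta<\min(\frac12,\frac\beta2-1)$. By \eqref{phi}, the squared Hilbert--Schmidt norm of $vE_\lambda v$ is at most a constant times $\lambda^{2\eta}\iint|V(x)||x-y|^{2\eta}|V(y)|\,dx\,dy$, and this integral is finite. So \eqref{R0} gives, in operator norm,
\begin{equation}\label{Mlow}
M(\lambda)=\kappa P+T+O(\lambda^\eta),\qquad\kappa=\|V\|_1\ell(\lambda).
\end{equation}
The next lemma is all that we need of the Feshbach inversion in \cite{JN,Sc}.

\begin{lemma}\label{lem:low}
If $\beta>2$ and zero is regular, then $\|M(\lambda)^{-1}\|$ stays bounded as $\lambda\to0$.
\end{lemma}

\begin{proof}
Let $N=\kappa^{-1}P+Q$. Since $|\kappa|\to\infty$ as $\lambda\to0$, the operator $N$ stays bounded, and \eqref{Mlow} gives $NM(\lambda)\to P+QT$. On $PL^2\oplus QL^2$ the limit is triangular with diagonal blocks $I$ and $QTQ$, hence invertible. Therefore $M(\lambda)^{-1}=(NM(\lambda))^{-1}N$ stays bounded.
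\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:L1}]
By \eqref{flambda} and the Cauchy--Schwarz inequality,
\[
\|f_\lambda\|_1\le\|f\|_1+\|v\|_2\,\|M(\lambda)^{-1}\|\,\|vR_0^+(\lambda^2)f\|_2.
\]
Apply Lemmas~\ref{lem:high} and \ref{lem:low}, and Lemma~\ref{lem:size} with $\delta=\frac1{10}$.
\end{proof}

\section{The Dispersive Bound}\label{sec:disp}

In this section we assume the hypotheses of Theorem~\ref{thm:main} and take $\|f\|_1,\|g\|_1\le1$. The two multipliers $\lambda\la\lambda^2\ra^{-\frac34-\eps}$ and $\la\lambda^2\ra^{-\frac14-\eps}$ in \eqref{stone} satisfy
\begin{equation}\label{symbol}
|m^{(j)}(\lambda)|\les\la\lambda\ra^{-\frac12-\eps-j}
\end{equation}
for $j=0,1,2$. We reduce the theorem to the following bound.

\begin{prop}\label{prop:osc}
If $m$ satisfies \eqref{symbol} for $j=0,1$, then for all $t\neq0$,
\[
\bigg|\int_0^\infty e^{it\lambda}m(\lambda)\rho(\lambda)\,d\lambda\bigg|\les|t|^{-\frac12}.
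\]
\end{prop}

\begin{lemma}\label{lem:F}
For all $\lambda,h>0$,
\[
|\rho(\lambda)|\les w(\lambda)^2,\qquad|D_hF(\lambda)|\les w(\lambda)^2(h/\lambda)^{\frac12}.
\]
\end{lemma}

\begin{proof}
Let $z,\zeta$ be non-real. In $R_V(z)-R_V(\zeta)=(z-\zeta)R_V(z)R_V(\zeta)$, substitute $R_V(z)=(I-R_V(z)V)R_0(z)$ and $R_V(\zeta)=R_0(\zeta)(I-VR_V(\zeta))$. This gives
\[
R_V(z)-R_V(\zeta)=(I-R_V(z)V)\,[R_0(z)-R_0(\zeta)]\,(I-VR_V(\zeta)).
\]
Apply this to $f$, pair with $g$, and move the first factor onto $g$ by symmetry. Since $V$ maps $L^{2,-\sigma}$ to $L^{2,\sigma}$, we may let $z$ and $\zeta$ tend to the positive axis. The limit $z\to\mu^2+i0$, $\zeta\to\lambda^2+i0$ yields
\begin{equation}\label{id1}
F(\mu)-F(\lambda)=\iint\big[\Phi(\mu|x-y|)-\Phi(\lambda|x-y|)\big]f_\lambda(y)g_\mu(x)\,dx\,dy.
\end{equation}
As $f$ and $g$ are real, the limit $z\to\lambda^2+i0$, $\zeta\to\lambda^2-i0$ yields
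\begin{equation}\label{id2}
\rho(\lambda)=\frac14\iint J_0(\lambda|x-y|)\,\overline{f_\lambda(y)}\,g_\lambda(x)\,dx\,dy.
\end{equation}
Now use Proposition~\ref{prop:L1}, with $|J_0|\le1$ in \eqref{id2} and with Lemma~\ref{lem:holder} in \eqref{id1}.
\end{proof}

The next lemma is the usual device from the proof of the Riemann--Lebesgue lemma.

\begin{lemma}\label{lem:shift}
If $a\in L^1(0,\infty)$ and $h=\pi/|t|$, then
\[
2\bigg|\int_0^\infty e^{it\lambda}a(\lambda)\,d\lambda\bigg|\le\int_0^h|a(\lambda)|\,d\lambda+\int_0^\infty|D_ha(\lambda)|\,d\lambda.
\]
\end{lemma}

\begin{proof}
Since $e^{ith}=-1$, we have $2\int_0^\infty e^{it\lambda}a=\int_0^he^{it\lambda}a-\int_0^\infty e^{it\lambda}D_ha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:osc}]
Let $a=m\rho$ and $W(\lambda)=\la\lambda\ra^{-\frac12-\eps}w(\lambda)^2$. By Lemma~\ref{lem:F}, $|a|\les W$, so $a$ is integrable near zero. It is integrable at infinity because $\lambda\rho\in L^1$. By \eqref{symbol},
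\[
|D_hm(\lambda)|\les\la\lambda\ra^{-\frac12-\eps}\min(1,h/\lambda)\le\la\lambda\ra^{-\frac12-\eps}(h/\lambda)^{\frac12}.
\]
Together with Lemma~\ref{lem:F}, this gives
\begin{equation}\label{product}
|D_ha(\lambda)|\le|m(\lambda)D_h\rho(\lambda)|+|\rho(\lambda+h)D_hm(\lambda)|\les W(\lambda)(h/\lambda)^{\frac12}.
\end{equation}
On $(0,h)$ we also have $|a(\lambda)|\les W(\lambda)(h/\lambda)^{\frac12}$. Hence, by Lemma~\ref{lem:shift},
\[
\bigg|\int_0^\infty e^{it\lambda}a(\lambda)\,d\lambda\bigg|\les|t|^{-\frac12}\int_0^\infty W(\lambda)\lambda^{-\frac12}\,d\lambda.
\]
The last integrand is $O(\lambda^{-\frac7{10}})$ at zero and $O(\lambda^{-1-\eps})$ at infinity, so the integral is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:osc} to the two multipliers in \eqref{stone}, and take real and imaginary parts respectively.
\end{proof}

\section{Weighted Estimates}\label{sec:wtd}

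We now assume the hypotheses of Theorem~\ref{thm:wtd}. Lowering $s$ only strengthens that theorem, so we take $s=\frac12+\alpha$ with $0<\alpha<\min(\frac1{15},\frac{\beta-3}2)$. Then $v\in L^{2,s}$ and $V\in L^{1,s}$. Normalize $\|f\|_{L^{1,s}}=\|g\|_{L^{1,s}}=1$. We have
\begin{equation}\label{fwtd}
\|f_\lambda\|_{L^{1,s}}\les w(\lambda),\qquad\|D_hf_\lambda\|_{L^{1,s}}\les w(\lambda)^2\min(1,h/\lambda)^{\frac12},
\end{equation}
and likewise for $g_\lambda$. The first bound follows from \eqref{flambda} as in Proposition~\ref{prop:L1}. The second follows from the first when $h\ge\lambda$. When $h<\lambda$ it follows from Lemma~\ref{lem:F}, which by duality controls $D_hR_V^+(\lambda^2)f$ in $L^\infty$.

The gain in time decay comes from the smallness of $\int f_\lambda$ at low energy.

\begin{lemma}\label{lem:mass}
There are $c_0\in\R$ and a real function $\psi=O(\la x\ra^{\frac12})$, depending only on $V$, such that with $p(\lambda)=(\ell(\lambda)+c_0)^{-1}$,
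\[
\int f_\lambda=p(\lambda)\big[(f,\psi)+O(\lambda^{\frac12}w(\lambda))\big].
\]
\end{lemma}

\begin{proof}
Let $\phi=\|V\|_1^{-1}(P+QT)^{-1}v$. This function is real, $(\phi,v)=1$, and $QT\phi=0$, so $T\phi=c_0v$ with $c_0$ real. Put $\psi=c_0-G_0v\phi$. Then $v\psi=U\phi$, so $V\psi=v\phi$. The Cauchy--Schwarz inequality gives $v\phi\in L^{1,s}$ and
\[
\int|G_0(x,y)v(y)\phi(y)|\,dy\les\la x\ra^{\frac12}.
\]
Pair the identity $f-f_\lambda=VR_0^+(\lambda^2)f_\lambda$ with $\psi$ and use \eqref{R0}:
\[
(f-f_\lambda,\psi)=\ell(\lambda)\int f_\lambda+(f_\lambda,c_0-\psi)+(E_\lambda f_\lambda,v\phi).
\]
The terms $(f_\lambda,\psi)$ cancel. The last term is $O(\lambda^{\frac12}w(\lambda))$, by \eqref{fwtd} and by \eqref{phi} with $\delta=\frac12$.
\end{proof}

Since $\im\ell=\frac14$, we have $|p|\les\la\log\lambda\ra^{-1}$ and $|\im p^2|\les|p|^3$. Also $p'=p^2/(2\pi\lambda)$, and so
\begin{equation}\label{pbounds}
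|\im p^{(j)}(\lambda)|\les\lambda^{-j}\la\log\lambda\ra^{-3},\qquad j=1,2.
\end{equation}
Let $c=(f,\psi)(g,\psi)$, which is real and $O(1)$, and let $\omega(\lambda)=\lambda^{-\frac12}+\lambda^{\alpha-1}$.

\begin{lemma}\label{lem:Fprime}
We have $\rho(\lambda)\to0$ as $\lambda\to0$. Further, $F$ is $C^1$ on $(0,\infty)$ and $F'=-cp'+\cE$, where $|\cE|\les\omega$ and $|D_h\cE|\les h^\alpha\omega$.
\end{lemma}

\begin{proof}
Since $\frac14J_0=\frac14+\im E$, formula \eqref{id2} gives $|\rho|\les|\int f_\lambda||\int g_\lambda|+\lambda^{\frac12}w^2$. This tends to zero by Lemma~\ref{lem:mass}.

Let $K_\lambda$ have kernel $\partial_\lambda E_\lambda(x,y)=rE'(\lambda r)$, where $r=|x-y|\les\la x\ra\la y\ra$. By \eqref{bessel}, $|E'(u)|+|E''(u)|\les u^{-\frac12}$ for all $u>0$. Hence
\begin{equation}\label{K}
|K_\lambda(x,y)|\les(r/\lambda)^{\frac12},\qquad
|D_hK_\lambda(x,y)|\les(r/\lambda)^{\frac12}\min(1,hr)\le h^\alpha\lambda^{-\frac12}r^s.
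\end{equation}
Divide \eqref{id1} by $\mu-\lambda$ and let $\mu\to\lambda$. By \eqref{fwtd}, \eqref{K} and dominated convergence, $F'=-cp'+A+B$ with
\[
A=\frac1{2\pi\lambda}\Big(cp^2-\int f_\lambda\int g_\lambda\Big),\qquad B=(K_\lambda f_\lambda,g_\lambda).
\]
The same two bounds give $|B|\les\lambda^{-\frac12}w^2$ and $|D_hB|\les h^\alpha\lambda^{-\frac12}(1+\lambda^{-\alpha})w^3$.

Next, $|A|\les\lambda^{-\frac12}w^2$, by Lemma~\ref{lem:mass} for $\lambda\le1$ and by \eqref{fwtd} for $\lambda\ge1$. So $|D_hA|\les\lambda^{-\frac12}w^2$. We also have $|D_hA|\les\lambda^{-1}w^3(h/\lambda)^{\frac12}$, by \eqref{fwtd} and because $|D_hp^2|$ and $\lambda|D_h\lambda^{-1}|$ are both $O(\log(1+h/\lambda))$. The geometric mean of these two bounds, with weights $1-2\alpha$ and $2\alpha$, gives $|D_hA|\les h^\alpha\lambda^{-\frac12-2\alpha}w^3$.

Finally, $\lambda^{-\frac12}(1+\lambda^{-2\alpha})w^3\les\omega$ since $\alpha<\frac1{15}$. Thus $\cE=A+B$ obeys the stated bounds, and in particular it is continuous.
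\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wtd}]
Let $m$ be either multiplier in \eqref{stone}, and let $h=\pi/t<2$. The function $m\rho$ vanishes at zero and at infinity, so one integration by parts gives
\[
\int_0^\infty e^{it\lambda}m\rho\,d\lambda=\frac it\int_0^\infty e^{it\lambda}\big[m'\rho+m\im\cE-c\,m\im p'\big]\,d\lambda.
\]
We estimate the three terms of the integral on the right. The first is $O(t^{-\frac12})$, by Proposition~\ref{prop:osc} applied to $m'$. For $b=m\im\cE$ we have $|b|+h^{-\alpha}|D_hb|\les\la\lambda\ra^{-\frac12-\eps}\omega$, which is integrable. Since $\int_0^h\omega\les h^\alpha$, Lemma~\ref{lem:shift} shows that the second term is $O(t^{-\alpha})$. For $b=m\im p'$, \eqref{pbounds} gives $|b|+\lambda|b'|\les\lambda^{-1}\la\log\lambda\ra^{-3}$. By Lemma~\ref{lem:shift}, the third term is at most a constant times
\[
\int_0^{2h}|b|\,d\lambda+h\int_h^\infty|b'|\,d\lambda\les\la\log h\ra^{-2}\les(\log t)^{-2}.
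\]
The theorem now follows from \eqref{stone}.
\end{proof}

\section{Zero not Regular}\label{sec:nonreg}

The slack in Proposition~\ref{prop:L1} is enough to absorb an s-wave resonance. Let $S_1$ be the orthogonal projection onto the kernel of $QTQ$ in $QL^2$. The following definition is that of \cite{EG1,Gr}, based on \cite{JN}.

\begin{defin}
There is a resonance of the first kind at zero if $S_1\ne0$ and $S_1TPTS_1$ is invertible on $S_1L^2$.
\end{defin}

\begin{lemma}\label{lem:swave}
If $\beta>2$ and there is a resonance of the first kind, then $\|M(\lambda)^{-1}\|\les|\log\lambda|$ as $\lambda\to0$.
\end{lemma}

\begin{proof}
Suppose $(T+iP)\phi=0$. Pairing with $\bar\phi$ and taking imaginary parts gives $P\phi=0$, and then $T\phi=0$. So $\phi\in S_1L^2$ and $S_1TPTS_1\phi=0$, which forces $\phi=0$. Since $T+iP$ is a compact perturbation of $U$, it has a bounded inverse $\Gamma$. As $P$ has rank one, $P\Gamma P=bP$ for a constant $b$. With $z=\kappa-i$, multiplying out shows that
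\[
(T+\kappa P)^{-1}=\Gamma-\frac z{1+bz}\,\Gamma P\Gamma
\]
for large $|\kappa|$. The right side is $O(|\kappa|)=O(|\log\lambda|)$, whether or not $b=0$. The error $O(\lambda^\eta)$ in \eqref{Mlow} is then absorbed by a Neumann series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonreg}]
For a resonance of the first kind, use Lemma~\ref{lem:swave} in place of Lemma~\ref{lem:low}, and take $\delta=\frac1{20}$ in Lemma~\ref{lem:size}. The bound of Proposition~\ref{prop:L1} follows as before, so Section~\ref{sec:disp} applies unchanged.

For the second statement, let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For the multipliers $(1-\chi)m$, the proof of Proposition~\ref{prop:osc}, including \eqref{product}, evaluates $\rho$ only on $[1,\infty)$. There Lemma~\ref{lem:F} holds with no assumption at zero, by Lemma~\ref{lem:high}. This part of the evolution is therefore $O(|t|^{-\frac12})$.

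The remaining parts of $C(t)$ and $S(t)$ have the form $\varphi(H)$, with $\varphi$ supported in $[0,4]$ and $\|\varphi\|_\infty\le1$ and $\|\varphi\|_\infty\le|t|$ respectively. For a large fixed $k$, the operator $(H+k)^{-1}$ maps $L^2$ into $W^{2,2}\subset L^\infty$, and by duality it maps $L^1$ into $L^2$. Hence
\[
\|\varphi(H)\|_{L^1\to L^\infty}\les\|(H+k)^2\varphi(H)\|_{L^2\to L^2}\les\|\varphi\|_\infty.\qedhere
\]
\end{proof}

\end{document}
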